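# Dirac operators on pseudomanifolds without the Witt assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin and Gell-Redman proved that a wedge Dirac operator on a stratified pseudomanifold has a self-adjoint Fredholm realization with compact resolvent and trace-class heat kernel, provided that the link operators are invertible and the metric is totally geodesic. We remove both hypotheses, in arbitrary depth and without perturbing the operator. We also prove Weyl's law with the sharp remainder. The main tool is a Hardy inequality that needs no assumption on indicial roots. Finally, we extend the families index formula to metrics that are only asymptotic to totally geodesic ones. A correction term appears, and it can be nonzero.

## 1. Previous results and what is new

Let $D$ be the Dirac operator of a wedge Clifford module on a compact stratified pseudomanifold of dimension $n$, and let $\rho$ be a total boundary defining function. Albin and Gell-Redman [AGR] make two assumptions:

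- The metric is *totally geodesic*: it is iterated conic up to errors $O(x^2)$, where $x$ is the radial variable.
- The *Witt assumption* holds: all link operators are invertible.

Their first theorem says that $D$ is self-adjoint and Fredholm, with compact resolvent, on the *vertical APS domain*. This is the graph closure of $\{u\in\rho^{1/2}H^1_e: Du\in L^2\}$. The heat operator is trace class, its trace has a full expansion, and the leading term of Weyl's law follows.

Their second theorem concerns a family $\mathcal M\to B$ satisfying both assumptions. It states that in $H^*(B)$
$$\operatorname{Ch}(\operatorname{Ind}D)=\int_{\mathcal M/B}\hat A(\mathcal M/B)\operatorname{Ch}'(E)-\sum_Y\int_{Y/B}\hat A(Y/B)\,\mathcal J_Y. \tag{1}$$
Here $Y$ runs over the singular strata and $\mathcal J_Y$ is the Bismut–Cheeger form of the link family. They also allow smoothing perturbations, whose purpose is to achieve the Witt assumption. The existence of such perturbations is obstructed in $K$-theory ([AGR, §4.1]; compare [NSS]).

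The other results known to me all restrict the depth, the operator or the link spectra.

- Isolated cones with smooth links are classical [Le].
- In depth one, [GKM, KM] determine the minimal domain and treat Fredholm boundary problems. The indicial roots may vary, but must avoid the critical lines.
- In arbitrary depth, [ALMP1, HLV1, HLV2] prove essential self-adjointness or trace asymptotics for geometric operators, assuming a spectral gap on the links.
- The paper [ALMP2] treats non-Witt spaces, for the de Rham operator of a suitably scaled metric.

This paper proves the following.

1. A Hardy inequality holds in arbitrary depth with no condition on the link spectra (Theorem A).
2. Every wedge Dirac operator has an explicit self-adjoint Fredholm realization with compact resolvent and trace-class heat kernel. It satisfies Weyl's law with remainder $O(\lambda^{n-1})$ (Theorem B). The link kernels may jump, the $K$-theoretic obstruction may be nonzero, and the metric need only be asymptotically conic.
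3. Under the Witt assumption the construction recovers the vertical APS domain, and (1) extends from $O(x^2)$ errors to $o(1)$ errors (Theorem C).

To my knowledge these results are new. The sharp remainder improves [AGR] even under its own hypotheses.

I do not treat smoothing perturbations, and I obtain only a partial heat expansion. The extended index formula uses (1) as an input and keeps the Witt assumption. Section 7 shows that this assumption cannot be dropped there. The other proofs do not use the main theorems of [AGR].

## 2. Setting and statements

### Dirac spaces

A *Dirac space* of dimension $n$ consists of:

- a locally compact separable metrizable space $X$ and a closed set $\Sigma$, such that $M=X\setminus\Sigma$ is a smooth $n$-manifold with a Riemannian metric $g$;
- a Hermitian bundle $E\to M$ with a metric connection $\nabla$;
- a formally self-adjoint first-order differential operator $D$ on $E$, with $[D,f]=c(df)$ and $c(\xi)^2=-|\xi|^2$;
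- a continuous function $\rho\ge0$ on $X$, smooth on $M$, whose zero set is $\Sigma$.

Put $|u|_1=(|u|^2+\rho^2|\nabla u|^2)^{1/2}$. We require $|d\rho|\le C$ and $\rho|Du|\le C|u|_1$ near each point of $X$. If $X$ is compact we normalize $\rho\le1$. Norms $\|\cdot\|$ are $L^2$ norms, and a set in the subscript restricts the integral. We write $H^1_e=\{u:|u|_1\in L^2\}$.

A *Clifford system* is a possibly empty list of skew-adjoint bundle endomorphisms of square $-1$ that anticommute with each other and with $D$.

### Models and charts

Let $Z$ be a compact Dirac space of dimension $v\ge1$ with a Clifford system $(e_1^Z,\dots,e_m^Z,\gamma_0,\dots,\gamma_h)$. The *model with link $Z$* is $W=\mathbb R^h\times C(Z)$, where $C(Z)$ is the infinite cone. It carries the metric $dy^2+dx^2+x^2g_Z$, the function $\rho=x\rho_Z$, the pulled-back bundle and connection, and the operator
$$D_W=\sum_{i=1}^h\gamma_i\partial_{y_i}+\gamma_0\Big(\partial_x+\frac v{2x}\Big)+\frac1xD_Z. \tag{2}$$

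Let $X$ carry a Clifford system $(e_1,\dots,e_m)$. A *chart* at $p\in\Sigma$ is a homeomorphism from a neighbourhood of $p$ onto a neighbourhood of the origin in a model, sending $p$ to the origin. It must restrict to a diffeomorphism of regular parts, covered by a bundle isomorphism. We require that $g,\rho,|u|,|u|_1$ be comparable to their model counterparts, and that
$$\rho|(D-D_W)u|\le\omega|u|_1,\qquad |e_i-e_i^Z|\le\omega, \tag{3}$$
for a function $\omega$ that tends to $0$ at $p$.

By recursion on dimension, we call $X$ *conical* if every $p\in\Sigma$ has a chart whose link, with its Clifford system, is conical. We fix such charts. The *iterated links* of $X$ are its links, their links, and so on. Assume $\Sigma\neq\emptyset$ and put
$$d=n-1-\min\{\dim Z: Z\text{ an iterated link}\}\le n-2 .$$
For a pseudomanifold, $d=\dim\Sigma$.

We call $X$ *Witt* if no iterated link has a nonzero solution of $D_Z\phi=0$ in $\rho_Z^{1/2}L^2$.

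We call $X$ *uniformly regular* if each $p\in M$ is the centre of a unit coordinate ball $B_p\subset M$, with a unitary frame of $E$, on which the following hold uniformly in $p$:

- $\rho\asymp\rho(p)$, and $\rho(p)^{-2}g$ is comparable to the Euclidean metric;
- the coefficients of $\rho(p)^{-2}g$ and of $\rho(p)D$ are bounded in every $C^k$.

### Relation to [AGR]

The Dirac operators of [AGR], with or without the Witt assumption, are conical and uniformly regular. The same is true for *exact* wedge metrics, where the error is $O(x)$.

Indeed, $\rho D$ has smooth coefficients with respect to the edge vector fields. Near a stratum these are generated by $\rho\partial_x$, $\rho\partial_y$ and the edge vector fields of the link. Freezing the coefficients at $x=y=0$ gives the normal operator, which is (2) by [AGR, §§2.1, 2.3]. The error is $\omega=O(x+|y|)$. The balls $B_p$ are obtained by rescaling $(x,y)$ around $p$ by $\rho(p)$ and proceeding inductively on the link.

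The iterated links are, up to scale, fibres of the boundary fibrations. By interior elliptic estimates, a solution of $D_Z\phi=0$ in $\rho_Z^{1/2}L^2$ lies in $\rho_Z^{1/2}H^1_e$. So the Witt assumption of [AGR] implies ours.

### Results

Let $X$ be a compact conical Dirac space. For $\frac12\le\theta\le1$ put
$$\mathcal D_\theta=\{u\in\rho^\theta L^2: Du\in L^2\},$$
and let $T_\theta$ be the closure of $D|_{\mathcal D_\theta}$.

**Theorem A.** If $\frac12<a<b\le1$, then
$$\|\rho^{-a}|u|_1\|\le C\big(\|\rho^{1-b}Du\|+\|u\|\big)\qquad(u\in\mathcal D_b). \tag{4}$$
If $X$ is Witt, (4) also holds for $a=b=\frac12$.

**Theorem B.** Let $\frac12<\theta\le1$. No Witt assumption is made.

(a) $T_\theta$ has a canonical self-adjoint Fredholm extension $H_\theta$ with compact resolvent. If $D$ is odd for a grading of $E$, so is $H_\theta$.

(b) Suppose $X$ is uniformly regular. Then the number $N(\lambda)$ of eigenvalues of $H_\theta$ in $[-\lambda,\lambda]$ satisfies
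$$N(\lambda)=\kappa\operatorname{Vol}(M)\lambda^n+O(\lambda^{n-1}),\qquad \kappa=\frac{\operatorname{rank}E}{(4\pi)^{n/2}\,\Gamma(1+n/2)}.$$
In particular $e^{-tH_\theta^2}$ is trace class. For every $q>d$, as $t\to0$,
$$\operatorname{Tr}e^{-tH_\theta^2}=\sum_{0\le 2j<n-d}t^{j-n/2}\int_Ma_j+O(t^{-q/2}),$$
where the $a_j$ are the usual local heat coefficients of $D^2$.

The Weyl remainder is optimal, as the round sphere with a marked point shows. The loss $a<b$ in Theorem A cannot be removed in general, since the case $a=b=1$ fails at a marked point of a surface.

For the index formula, take a family $\mathcal M\to B$ over a closed base to which (1) applies, with vertical metric $g_0$. Let $g$ be any smooth vertical metric on the interior of $\mathcal M$ such that, with fibrewise derivatives,
$$|g-g_0|_{g_0}+\rho|\nabla^{g_0}g|_{g_0}\to0\quad\text{uniformly as }\rho\to0. \tag{5}$$
Let $D^g$ be the associated family of Dirac operators, with the same twisting curvature (see §6). Let $T\hat A$ be the Chern–Simons form with $d\,T\hat A=\hat A(g)-\hat A(g_0)$.

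Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_\delta=\chi(\rho/\delta)$ and $S_\delta=\{\delta\le\rho\le2\delta\}$.

**Theorem C.** (a) If $X$ is Witt, then $D$ is self-adjoint with compact resolvent on
$$\mathcal D_{1/2}=\{u\in\rho^{1/2}H^1_e:Du\in L^2\}.$$
This operator equals $H_\theta$ for all $\theta$ close to $\frac12$.

(b) Under (5), the family $(D^g,\mathcal D_{1/2})$ has an index in $K^n(B)$, equal to that of $D^{g_0}$. When evaluated on any smooth cycle in $B$,
$$\operatorname{Ch}(\operatorname{Ind}D^g)=\lim_{\delta\to0}\int_{\mathcal M/B}\Big((1-\chi_\delta)\hat A(g)-d\chi_\delta\wedge T\hat A\Big)\operatorname{Ch}'(E)-\sum_Y\int_{Y/B}\hat A(Y/B)\mathcal J_Y,$$
where the last sum is that of $g_0$.

In particular, suppose $B$ is a point and $g=g_0+\rho k$, with $k$ a smooth wedge tensor on the resolution $\tilde X$. Then for even $n$
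$$\operatorname{ind}D^g=\int_{\tilde X}\hat A(g)\operatorname{Ch}'(E)-\int_{\partial\tilde X}T\hat A\,\operatorname{Ch}'(E)-\sum_Y\int_Y\hat A(Y)\mathcal J_Y. \tag{6}$$

## 3. Proof of Theorem A

On any compact Dirac space, $D$ is symmetric on $\mathcal D_{1/2}$. Indeed, for $u,u'\in\mathcal D_{1/2}$,
$$|\langle Du,(1-\chi_\delta)u'\rangle-\langle(1-\chi_\delta)u,Du'\rangle|\le C\int_{S_\delta}\rho^{-1}|u||u'|\to0. \tag{7}$$

An estimate with a loss of weight does not by itself absorb the error in (3). We therefore prove a stronger statement that is stable under such errors. Fix $(a,b)$ as in Theorem A and set
$$f_\eta(u)=(\rho|Du|-\eta|u|_1)_+ .$$
Call a point $p$ of a Dirac space *good* if there are a neighbourhood $U$ of $p$ and constants $C,\eta>0$ such that
$$\|\rho^{-a}|u|_1\|\le C\|\rho^{-b}f_\eta(u)\|\qquad(u\in C_c^\infty(U\setminus\Sigma)). \tag{8}$$
The inequality persists when $\eta$ is decreased. Regular points are good, by the local elliptic estimate $\|u\|_{H^1}\le C\|Du\|$ for sections with small support.

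**Lemma 1.** Let $Q$ be a compact set of good points, each of which is regular or has a chart. Let $U_2$ be a relatively compact neighbourhood of $Q$. Then there are a neighbourhood $U_1$ of $Q$ and constants $C,\eta>0$ such that
$$\|\rho^{-a}|u|_1\|_{U_1}\le C\|\rho^{-b}f_\eta(u)\|_{U_2}+C\|u\|_{U_2}\qquad(u\in C_c^\infty(M)).$$

*Proof.* Each point of $Q$ has a cutoff $0\le\psi\le1$ with bounded gradient and arbitrarily small support, equal to $1$ near the point. In a chart, take a function of $(y,x)$. The Leibniz rule gives
$$f_\eta(\psi u)\le\psi f_\eta(u)+C\rho|d\psi||u|.$$
Apply (8) to finitely many such $\psi u$, and use $b\le1$. ∎

**Proposition 2.** Suppose $p$ has a chart with conical link $Z$. If $a=b=\frac12$, suppose also that $Z$ and its iterated links have no kernel in $\rho^{1/2}L^2$. Then $p$ is good.

*Proof.* We use induction on $\dim Z$.

It suffices to treat the origin of the model $W$. Indeed, given $\eta_0>0$, (3) implies $f^W_{\eta_0}(u)\le Cf_\eta(u)$ pointwise near $p$ when $\eta$ is small.

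**Step 1: choice of a weight.** The operator $A=\gamma_0D_Z$ is formally self-adjoint and of Dirac type. By (7), its eigensections in $\rho_Z^{1/2}L^2$ with different real eigenvalues are orthogonal. So there are only countably many such eigenvalues.

Choose $\sigma\in[a,b]$ such that $\sigma-\frac12$ is not one of them. If $a=b=\frac12$, this is possible by hypothesis. For compactly supported smooth $u$ on the regular part of $W$, put
$$\mathcal N(u)=\|x^{-\sigma}\rho_Z^{-a}|u|_1\|,\qquad \mathcal F(u)=\|x^{1-\sigma}\rho_Z^{1-a}D_Wu\|.$$

**Step 2: use of the induction hypothesis.** We claim that for small $\eta$
$$\mathcal N(u)\le C\|x^{-\sigma}\rho_Z^{-b}f_\eta(u)\|+C\|x^{-\sigma}u\|. \tag{9}$$

Let $z_0$ be a singular point of $Z$, with model $W'=\mathbb R^{h'}\times C(Z')$. Adjoining the coordinates $(y,x-1)$ gives a chart of $W$ at $(0,1,z_0)$, with model $\mathbb R^{h+1+h'}\times C(Z')$.

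To check (3) for this chart, note that the $\gamma_i$ converge to members of the Clifford system of $Z'$. Also $x^{-1}D_Z-D_{W'}$ satisfies (3) at this point, and $\rho\cdot v/(2x)\to0$ there. Since $\dim Z'<\dim Z$, every point of $Q=\{(0,1)\}\times Z$ is good.

Apply Lemma 1 with $U_i=O_i\times Z$, where the $O_i$ are relatively compact neighbourhoods of $(0,1)$ in $\mathbb R^h\times(0,\infty)$. We apply it to the sections $u(y_0+ty,tx,z)$. The quantities $|u|_1$ and $f_\eta(u)$ transform as functions under these substitutions.

Square the resulting inequality and integrate against $t^{v-2\sigma}dy_0\,dt$. For any $F\ge0$ and $O=O_i$,
$$\iint\Big(\int_OF(y_0+ty,tx)\,dy\,dx\Big)t^{v-2\sigma}dy_0\,dt=c_O\iint F\,x^{v-2\sigma}dy\,dx,$$
with $0<c_O<\infty$. This proves (9).

**Step 3: an estimate on the link.** For every $\varepsilon>0$ there is $C_\varepsilon$ such that, whenever $\operatorname{Re}\zeta=\sigma-\frac12$,
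$$\|\phi\|\le\varepsilon\|\rho_Z^{-a}|\phi|_{1,Z}\|+C_\varepsilon\|\rho_Z^{1-a}(A-\zeta)\phi\|\qquad(\phi\in C_c^\infty(Z\setminus\Sigma_Z)). \tag{10}$$

Otherwise there are $\phi_j,\zeta_j$ with $\|\phi_j\|=1$, with $\|\rho_Z^{-a}|\phi_j|_{1,Z}\|\le1/\varepsilon$, and with $\|\rho_Z^{1-a}(A-\zeta_j)\phi_j\|\to0$. Since $A$ is symmetric and $a\ge\frac12$,
$$|\operatorname{Im}\zeta_j|\le|\langle(A-\zeta_j)\phi_j,\phi_j\rangle|\le\|\rho_Z^{1-a}(A-\zeta_j)\phi_j\|\,\|\rho_Z^{-a}\phi_j\|\to0 .$$
By Rellich's lemma and the weighted bound, a subsequence of $\phi_j$ converges in $L^2$. The limit $\phi$ has norm $1$, lies in $\rho_Z^aL^2$, and solves $A\phi=(\sigma-\frac12)\phi$. This contradicts Step 1.

**Step 4: the lower-order term in (9).** We claim that for every $\varepsilon>0$
$$\|x^{-\sigma}u\|\le\varepsilon\mathcal N(u)+C_\varepsilon\mathcal F(u). \tag{11}$$

Multiply by $x^{v/2}$ and take the Fourier transform in $y$. The measure becomes $dx\,d\mathrm{vol}_Z$, and $D_W$ becomes $D_C+J$, where
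$$D_C=\gamma_0(\partial_x-A/x),\qquad J=i\sum_j\xi_j\gamma_j.$$
Here $J^*=J$, $J^2=|\xi|^2$ and $JD_C=-D_CJ$. By Plancherel's theorem, it suffices to prove (11), uniformly in $\xi$, for compactly supported smooth $w(x,z)$ and the quantities
$$\mathcal N^2=\|x^{-\sigma}\rho_Z^{-a}|w|_{1,Z}\|^2+|\xi|^2\|x^{1-\sigma}\rho_Z^{1-a}w\|^2,\qquad \mathcal F=\|x^{1-\sigma}\rho_Z^{1-a}(D_C+J)w\|.$$

Apply (10) to the Fourier transform of $x^{1/2-\sigma}w$ in the variable $\log x$. This gives
$$\|x^{-\sigma}w\|\le\varepsilon\|x^{-\sigma}\rho_Z^{-a}|w|_{1,Z}\|+C_\varepsilon\|x^{1-\sigma}\rho_Z^{1-a}D_Cw\|. \tag{12}$$
This settles the case $\xi=0$, and hence the case $h=0$. For $\xi\ne0$, rescaling $x$ reduces us to $|\xi|=1$. We treat three ranges of $x$, using a large parameter $L$.

*Large $x$.* We have
$$x^a=(x\rho_Z^{1-a})^a(\rho_Z^{-a})^{1-a}\le x\rho_Z^{1-a}+\rho_Z^{-a}.$$
Hence $\|x^{-\sigma}w\|_{x\ge L}\le2L^{-a}\mathcal N$.

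*Intermediate $x$.* Integration by parts and anticommutation give
$$2\operatorname{Re}\langle D_Cw,e^{-x}Jw\rangle=-\langle w,e^{-x}\gamma_0Jw\rangle .$$
The right side has modulus at most $\|e^{-x/2}w\|^2$. Therefore
$$\tfrac12\|e^{-x/2}w\|^2\le\operatorname{Re}\langle(D_C+J)w,e^{-x}Jw\rangle\le C\,\mathcal N\mathcal F. \tag{13}$$
The last inequality holds because $e^{-x}x^{2\sigma-1}\rho_Z^{2a-1}$ is bounded. So $\|x^{-\sigma}w\|_{1/L\le x\le L}\le C_L(\mathcal N\mathcal F)^{1/2}$.

*Small $x$.* Apply (12) to $\chi(Lx)w$, using
$$D_C(\chi(Lx)w)=\chi(Lx)(D_C+J)w-\chi(Lx)Jw+L\chi'(Lx)\gamma_0w.$$
The weighted norms of the three terms are at most $\mathcal F$, $2L^{-1}\mathcal N$ and, by (13), $C_L(\mathcal N\mathcal F)^{1/2}$.

Adding the three ranges gives
$$\|x^{-\sigma}w\|\le(\varepsilon+2C_\varepsilon L^{-1}+2L^{-a})\mathcal N+C_\varepsilon\mathcal F+C_{\varepsilon,L}(\mathcal N\mathcal F)^{1/2}.$$
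Choose $L$ large in terms of $\varepsilon$ and apply Young's inequality to the last term. Since $\varepsilon$ is arbitrary, (11) follows.

**Step 5: conclusion.** By the definition of $f_\eta$, and since $a\le b$,
$$\mathcal F(u)\le\|x^{-\sigma}\rho_Z^{-b}f_\eta(u)\|+\eta\,\mathcal N(u).$$
Insert this and (11) into (9). Choosing first $\varepsilon$ and then $\eta$ small, we obtain
$$\mathcal N(u)\le C\|x^{-\sigma}\rho_Z^{-b}f_\eta(u)\|.$$
For $x\le1$ we have $x^{-a}\le x^{-\sigma}\le x^{-b}$. This gives (8) at the origin. ∎

*Proof of Theorem A.* Proposition 2 and Lemma 1 with $Q=X$ give (4) on $C_c^\infty(M)$. It then holds for compactly supported $H^1$ sections. If $u\in\mathcal D_b$, then $(1-\chi_\delta)u$ is such a section, and
$$\|\rho^{1-b}c(d\chi_\delta)u\|\le C\|\rho^{-b}u\|_{S_\delta}\to0.$$
Fatou's lemma now gives (4). ∎

## 4. Proof of Theorem B(a)

Fix $\theta\in(\frac12,1]$ and write $T=T_\theta$. By (7), $T$ is closed and symmetric. Its domain is preserved by multiplication by $\chi_\delta$.

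Inequality (4), with $b=\theta$, extends to $\operatorname{Dom}T$ by continuity. Together with Rellich's lemma, it shows that the inclusion $\operatorname{Dom}T\to L^2$ is compact. So $\ker T$ is finite-dimensional and $\operatorname{Ran}T$ is closed.

We now use a classical device from extension theory [Ca, Vi]. Let $\Pi$ be the orthogonal projection onto $\ker T^*=(\operatorname{Ran}T)^\perp$. Let $R$ be the inverse of
$$T:\operatorname{Dom}T\cap(\ker T)^\perp\to\operatorname{Ran}T,$$
extended by zero on $\ker T^*$. Then $R$ is compact, and $(1-\Pi)R$ is self-adjoint because $T$ is symmetric. Hence
$$G=R+R^*\Pi=(1-\Pi)R+\Pi R+(\Pi R)^*$$
is compact and self-adjoint.

The range of $G$ lies in $(\ker T)^\perp$. Moreover $GTu=u$ for $u\in\operatorname{Dom}T\cap(\ker T)^\perp$, so the range is dense there. Thus $\ker G=\ker T$. Define
$$H=H_\theta=0\oplus G^{-1}\quad\text{on }\ker T\oplus(\ker T)^\perp .$$
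This operator is self-adjoint with compact resolvent, hence Fredholm. Since $T\subset H\subset T^*$, it acts as $D$. A grading that anticommutes with $T$ commutes with $\Pi$ and anticommutes with $R$, and hence with $H$. ∎

The boundary condition defining $H$ need not be local. This is why the $K$-theoretic obstruction does not prevent its existence.

## 5. Proof of Theorem B(b)

Let $\phi_j$ be an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_j$. Put
$$e(\lambda,p)=\sum_{|\lambda_j|\le\lambda}|\phi_j(p)|^2,\qquad k(t,p)=\sum_je^{-t\lambda_j^2}|\phi_j(p)|^2.$$
Away from $\Sigma$ we rescale the local asymptotics, following Seeley and Ivrii [Se, Iv]. The main work is to show that the nonlocal boundary condition puts little spectral mass near $\Sigma$.

### Preliminary estimates

First,
$$\int_M\rho^{q-n}<\infty\qquad(q>d). \tag{14}$$
Indeed, in a chart the integral of $\rho^{-s}$ is bounded by a multiple of $\int_0^1x^{v-s}dx\int_Z\rho_Z^{-s}$, and one inducts on the dimension.

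Second, for each $\beta\in(0,1)$ there are constants such that, for small $\delta$ and $u\in\operatorname{Dom}T$,
$$\|\chi_\delta u\|\le C_0\delta^\beta\|\chi_\delta Tu\|+C\delta^{\beta-1}\|u\|_{S_\delta}. \tag{15}$$
To see this, apply (4) to $\chi_\delta u$ with $b=\theta$ and $1-b+a\ge\beta$. Then absorb the term $C\delta^a\|\chi_\delta u\|$.

**Lemma 3 (local asymptotics).** Uniformly in $p\in M$, $\lambda\ge0$ and $0<t\le\rho^2$, where $\rho=\rho(p)$,
$$|e(\lambda,p)-\kappa\lambda^n|\le C\rho^{-n}(1+\lambda\rho)^{n-1}, \tag{16}$$
$$\Big|k(t,p)-\sum_{j<\ell}a_j(p)t^{j-n/2}\Big|\le C_\ell\,t^{\ell-n/2}\rho^{-2\ell},\qquad|a_j(p)|\le C_j\rho^{-2j}. \tag{17}$$

*Proof.* This is the classical local result [Hö, §§17.4–17.5]. We recall why it is uniform and independent of the extension.

Rescale so that $\rho(p)=1$. For smooth data supported in $\frac12B_p$, the symmetric hyperbolic equation $\partial_su=iDu$ has a solution in $C_c^\infty(B_p)$ for $|s|<s_0$, with $s_0$ independent of $p$. This solution lies in $\operatorname{Dom}H$, so it equals $e^{isH}u(0)$.

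Thus, for $|s|<s_0$, the kernel of $\cos sH$ near $(p,p)$ is given by Hadamard's parametrix for the Laplace-type operator $D^2$ (see [BGP, Ch. 2] for bundles). Each remainder bound depends on only finitely many derivatives of the coefficients.

Let $\nu=\frac12\sum_j|\phi_j(p)|^2(\delta_{\lambda_j}+\delta_{-\lambda_j})$. Choose an even Schwartz function $\psi\ge0$ of integral $1$, positive on $[-1,1]$, with $\operatorname{supp}\hat\psi\subset(-s_0,s_0)$. The parametrix gives
$$(\psi*\nu)(\mu)=\tfrac12n\kappa|\mu|^{n-1}+O((1+|\mu|)^{n-2}).$$
Positivity yields $\nu([\mu-1,\mu+1])\le C(1+|\mu|)^{n-1}$. Hence $\nu([-\lambda,\lambda])$ differs from $\int_{-\lambda}^\lambda\psi*\nu$ by $O((1+\lambda)^{n-1})$. This proves (16).

For (17), write $e^{-tH^2}=(4\pi t)^{-1/2}\int e^{-s^2/4t}\cos(sH)\,ds$. By (16), a smooth cutoff to $|s|<s_0$ changes $k(t,p)$ by $O(t^\infty)$. The parametrix evaluates the remaining part. Undoing the rescaling gives the stated powers of $\rho$. ∎

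### The nonlocal part of $H$

**Lemma 4.** Let $m\ge1$ and $q>d$. For small $\delta$ there is a closed subspace $V_m\subset L^2$ of codimension at most $C\delta^{-q}$ such that
$$\|u\|_{\delta\le\rho\le r}\le Cr^m\|D^mu\|+\delta\|u\|$$
whenever $u\in V_m$, $D^mu\in L^2$ and $\delta\le r\le1$.

*Proof.* Fix $q'\in(d,q)$. Take a Whitney cover of $\{\rho\ge\delta\}$ by balls $\frac12B_{p_i}$ such that the $B_{p_i}$ have bounded overlap. By (14), the number of balls is at most $C\int_{\rho\ge\delta/C}\rho^{-n}\le C\delta^{-q'}$.

On $\frac12B_{p_i}$, an interior parametrix gives
$$u=Q_i(\rho(p_i)^mD^mu)+K_iu .$$
In the rescaled coordinates, the $Q_i$ are uniformly bounded on $L^2(B_{p_i})$ and the $K_i$ are uniformly smoothing. So the singular values of $K_i$ are uniformly $O(j^{-\infty})$.

Imposing $\lceil\delta^{q'-q}\rceil$ linear conditions per ball therefore makes $\|K_iu\|\le C\delta^2\|u\|_{B_{p_i}}$. Now sum the squares over the balls that meet $\{\delta\le\rho\le r\}$. ∎

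Write $s_j$ for the $j$-th singular value of a compact operator.

**Lemma 5.** For $m\ge1$ and $q>d$, we have $s_j(G^m\Pi)=O(j^{-m/q})$.

*Proof.* Let $\Pi_m$ be the orthogonal projection onto $\mathcal K_m=\{w\in L^2:D^mw=0\text{ in }M\}$.

Given $f\in L^2$, put $u=Rf$ and $w=\Pi_mu$. Impose the $O(\delta^{-q})$ linear conditions $u\in V_1$ and $w\in V_m$. Lemma 4 gives
$$\|u\|_{S_\delta}\le C\delta\|f\|,\qquad\|w\|_{\rho\ge\delta}\le\delta\|w\|.$$
By (15), $\|\chi_\delta u\|\le C\delta^\beta\|f\|$. Consequently
$$\|w\|^2=\langle w,u\rangle\le\|w\|\,\|\chi_\delta u\|+\delta\|w\|\,\|u\|\le C\delta^\beta\|w\|\,\|f\|.$$
By min–max, $s_j(\Pi_mR)=O(j^{-\beta/q})$. Since $\beta<1$ and $q>d$ are arbitrary, $s_j(\Pi_mR)=O(j^{-1/q})$ for every $q>d$.

The same bound holds for $\Pi R=\Pi\Pi_1R$. It therefore holds for $\Pi_mG=\Pi_mR+\Pi_m(\Pi R)^*$ and for its adjoint $G\Pi_m$.

Finally, $DGf-f\in\ker T$ for all $f$, so $G\mathcal K_m\subset\mathcal K_{m+1}$. Hence
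$$G^m\Pi=(G\Pi_m)\cdots(G\Pi_1)\Pi.$$
The inequality $s_{i+j-1}(AB)\le s_i(A)s_j(B)$ completes the proof. ∎

**Proposition 6.** For every $q>d$, as $\lambda\to\infty$,
$$\int_{\rho\le1/\lambda}e(\lambda,p)=O(\lambda^q).$$

*Proof.* Let $\Phi$ be the spectral projection of $H$ on $[-\lambda,\lambda]\setminus\{0\}$. Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Since $\Pi\Phi=\Pi G^mH^m\Phi$, Lemma 5 gives $s_j(\Pi\Phi)\le\min(1,C\lambda^mj^{-m/q})$. Taking $2m>q$, we obtain
$$\|\Pi\Phi\|_2^2\le C\lambda^q. \tag{18}$$

By Lemma 5 there is also a subspace $F\subset\ker T^*$ of dimension $O(\lambda^q)$ such that $G$ has norm at most $1/\lambda$ on $\ker T^*\cap F^\perp$. Let $\Phi'$ be the orthogonal projection onto $\{u\in\operatorname{Ran}\Phi:Hu\perp F\}$. Then $\operatorname{rank}(\Phi-\Phi')=O(\lambda^q)$.

For $u\in\operatorname{Ran}\Phi'$ write $u=GHu=u_0+w$, where $u_0=RHu$ and $w=G\Pi Hu$. Then
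$$u_0\in\operatorname{Dom}T,\qquad Tu_0=Hu-\Pi Hu,\qquad\|w\|\le\|\Pi Hu\|/\lambda.$$
Choose $\delta$ by $C_0\delta^\beta\lambda=\frac12$, and apply (15) to $u_0$. This gives
$$\|\chi_\delta u\|\le\tfrac12\|\chi_\delta Hu/\lambda\|+C\delta^{\beta-1}\big(\|u\|_{S_\delta}+\|\Pi Hu/\lambda\|\big).$$

Take the $\ell^2$ norm over an orthonormal basis of $\operatorname{Ran}\Phi'$. Since $H/\lambda$ is a contraction of $\operatorname{Ran}\Phi$, we get
$$\|\chi_\delta\Phi\|_2\le C\lambda^{q/2}+\tfrac12\|\chi_\delta\Phi\|_2+C\delta^{\beta-1}\big(\|1_{S_\delta}\Phi\|_2+\|\Pi\Phi\|_2\big).$$
The second term on the right is finite and can be absorbed.

For large $\lambda$ we have $2\delta\le1/\lambda$. By (16) and (14),
$$\|1_{S_\delta}\Phi\|_2^2\le\int_{\delta\le\rho\le1/\lambda}e(\lambda,p)\le C\int_{\rho\ge\delta}\rho^{-n}\le C\delta^{-q}.$$
Combining these bounds with (18) gives
$$\int_{\rho\le1/\lambda}e(\lambda,p)\le\dim\ker T+C\delta^{2\beta-2-q}=O\big(\lambda^{(q+2-2\beta)/\beta}\big).$$
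The exponent tends to $d$ as $q\downarrow d$ and $\beta\uparrow1$. ∎

### Weyl's law

Since $d\le n-2$, (14) shows that $\rho^{-1}$ is integrable. By (16),
$$\int_{\rho>1/\lambda}|e(\lambda,p)-\kappa\lambda^n|+\kappa\lambda^n\operatorname{Vol}\{\rho\le1/\lambda\}\le C\lambda^{n-1}\int_M\rho^{-1}.$$
Proposition 6 with $q=n-1$ bounds the remaining part of $N(\lambda)=\int_Me(\lambda,p)$.

### The heat trace

We may assume $d<q<d+1$. For $\lambda\ge t^{-1/2}$, Proposition 6, (16) and (14) give
$$\int_{\rho\le\sqrt t}e(\lambda,p)\le C\lambda^q+C\lambda^nt^{(n-q)/2}\le Ct^{-q/2}(\lambda\sqrt t)^n.$$
Since $k(t,p)=\int_0^\infty2t\lambda e^{-t\lambda^2}e(\lambda,p)\,d\lambda$ and $e$ increases with $\lambda$, it follows that $\int_{\rho\le\sqrt t}k(t,p)=O(t^{-q/2})$.

Take the least $\ell$ with $2\ell\ge n-d$. On $\{\rho\ge\sqrt t\}$, the remainder in (17) is at most $Ct^{-q/2}\rho^{q-n}$. On $\{\rho\le\sqrt t\}$, each term $t^{j-n/2}|a_j|$ with $j<\ell$ obeys the same bound. This bound is integrable by (14), which proves the expansion. ∎

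## 6. Proof of Theorem C

We pass to the conformally related complete metric $\rho^{-2}g$. This idea appears in [Lo], and for isolated cones in [LM].

**(a)** Put $P=\rho^{1/2}D\rho^{1/2}$. It is bounded from $H^1_e$ to $L^2$. Theorem A with $a=b=\frac12$ gives
$$\|w\|_{H^1_e}\le C\big(\|Pw\|+\|\rho^{1/2}w\|\big)\qquad(w\in C_c^\infty(M)).$$
The commutators $[P,\chi_\delta]=\rho\,c(d\chi_\delta)$ are uniformly bounded and supported in $S_\delta$. So $C_c^\infty(M)$ is dense in the maximal domain of $P$, and $P$ is self-adjoint with domain $H^1_e$.

Multiplication by a positive power of $\rho$ is compact from $H^1_e$ to $L^2$. Hence $P$ and $P\pm i\rho$ are Fredholm of index zero. The latter operators are injective, because
$$|\operatorname{Im}\langle(P\pm i\rho)w,w\rangle|=\|\rho^{1/2}w\|^2 .$$
They are therefore invertible.

It follows that $D\pm i:\mathcal D_{1/2}\to L^2$ is onto, with inverse
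$$(D\pm i)^{-1}=\rho^{1/2}(P\pm i\rho)^{-1}\rho^{1/2}. \tag{19}$$
Together with (7), this shows that $D$ is self-adjoint on $\mathcal D_{1/2}$. Formula (19) also shows that the resolvent is compact and that $\mathcal D_{1/2}\subset\rho^{1/2}H^1_e$.

For small $s>0$, the operator
$$P_s=\rho^{-s}(P+i\rho)\rho^s=P+i\rho+s\,c(d\rho)$$
is still invertible. Then $u=\rho^{1/2+s}P_s^{-1}\rho^{1/2-s}f$ solves $(D+i)u=f$ and lies in $\mathcal D_{1/2+s}$. By uniqueness, $\mathcal D_{1/2+s}=\mathcal D_{1/2}$. Thus $T_{1/2+s}$ is already self-adjoint, and it equals $H_{1/2+s}$.

**(b)** Put $g_t=(1-t)g_0+tg$. We transport the Clifford module as in [BG]. Let $I_t$ be the isometry from $g_t$ to $g_0$ on the vertical tangent bundle that is $g_0$-symmetric and positive. Let $\alpha_t=I_t\nabla^{g_t}I_t^{-1}-\nabla^{g_0}$. With $(e_i)$ a $g_0$-orthonormal frame, set
$$c_t=c_0\circ I_t,\qquad\nabla^{E,t}=\nabla^{E}+\tfrac14\sum_{i,j}g_0(\alpha_te_i,e_j)\,c_0(e_i)c_0(e_j).$$
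This is a Clifford module for $g_t$ with unchanged twisting curvature, and it defines $D^{g_t}$. For twisted spinors it gives the usual Dirac operator of $g_t$.

By (5), $\rho|(D^{g_t}-D^{g_0})u|\le o(1)|u|_1$ as $\rho\to0$. So each $D^{g_t}$ is conical with the same links as $D^{g_0}$, and part (a) applies.

Trivialize the family locally over $B$, and identify the $L^2$ spaces by square roots of volume ratios. The operators $P^{g_t}:H^1_e\to L^2$ are then norm continuous on $[0,1]\times B$. Indeed, the edge coefficients of $P^{g_0}$ are smooth up to the boundary. Those of $P^{g_t}-P^{g_0}$ are continuous in the interior and tend uniformly to zero at the boundary.

By (19), the resolvents form a norm-continuous family of compact operators. Homotopy invariance of the index gives $\operatorname{Ind}D^g=\operatorname{Ind}D^{g_0}$.

Now apply (1) to $g_0$, and use the identity
$$(1-\chi_\delta)\hat A(g_0)=(1-\chi_\delta)\hat A(g)-d\chi_\delta\wedge T\hat A-d\big((1-\chi_\delta)T\hat A\big).$$
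After multiplication by the closed form $\operatorname{Ch}'(E)$, the last term integrates along the fibres to an exact form on $B$. The form $\hat A(g_0)\operatorname{Ch}'(E)$ is smooth up to the boundary, so letting $\delta\to0$ gives the stated formula.

If $B$ is a point and $g=g_0+\rho k$, then $\nabla^{g_0}g=d\rho\otimes k+\rho\nabla^{g_0}k$ is a smooth wedge tensor. So $\nabla^g-\nabla^{g_0}$ and $T\hat A$ are smooth up to the boundary. Stokes' theorem gives (6). ∎

## 7. Two examples

### The correction in (6) can be nonzero

Take the spin Dirac operator on the flat torus $\mathbb R^4/\mathbb Z^4$, with stratum $Y=T^2\times\{0\}$. Near $Y$ the metric is $g_0=dx^2+x^2d\vartheta^2+dy_1^2+dy_2^2$. The link spectrum is $\mathbb Z+\frac12$, so the Witt assumption holds.

Let $f(x)$ be smooth, supported in the collar, and equal to $\varepsilon x$ near $x=0$. Put $\sigma_1+i\sigma_2=e^{-i\vartheta}(dy_1+i\,dy_2)$. Define $g$ on the collar by the orthonormal coframe
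$$\alpha^0=dx,\qquad\alpha^1=e^f\sigma_1,\qquad\alpha^2=e^{-f}\sigma_2,\qquad\alpha^3=x\,d\vartheta,$$
and set $g=g_0$ elsewhere. This is an exact wedge metric. Its stratum metric, link metric and boundary connection are those of $g_0$.

Write $u=f'$, $w=x^{-1}\sinh2f$ and $r=\cosh2f$. The equations $d\alpha^i=-\sum_j\omega_{ij}\wedge\alpha^j$ give
$$\omega_{10}=u\alpha^1,\quad\omega_{20}=-u\alpha^2,\quad\omega_{30}=d\vartheta,\quad\omega_{12}=-r\,d\vartheta,\quad\omega_{13}=w\alpha^2,\quad\omega_{23}=w\alpha^1.$$
On a level set of $x$, with $\mu=d\vartheta\wedge dy_1\wedge dy_2$, we find
$$\operatorname{tr}(\omega\wedge d\omega)=4r(u^2+w^2)\mu,\qquad\tfrac23\operatorname{tr}\omega^3=\big(4r(u^2+w^2)-8uw\big)\mu.$$
Their sum is the Chern–Simons form. It vanishes outside the support of $f$ and tends to $24\varepsilon^2\mu$ as $x\to0$.

The degree-four part of $\hat A$ is $\operatorname{tr}\Omega^2/(192\pi^2)$, where $\Omega$ is the curvature. So Stokes' theorem gives
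$$\Big|\int\hat A(g)\Big|=\frac{\varepsilon^2}{4\pi}.$$
The index and the $\mathcal J$-term do not depend on $\varepsilon$. Thus the uncorrected formula (1) does not extend to exact wedge metrics.

### A families index requires more than Theorem B

Take $S^2$ with a metric that is flat near a marked point $p$. Let $\alpha$ be a smooth real one-form on $S^2\setminus\{p\}$ equal to $d\vartheta$ near $p$. For $0\le s\le1$, let $D_s$ be the spin Dirac operator twisted by the connection $d+is\alpha$. This is a smooth family of wedge Dirac operators, and the Witt assumption fails at $s=\frac12$.

The operator $D_0$ is the smooth Dirac operator of $S^2$. The operator $D_1$ is gauge equivalent to the smooth Dirac operator twisted by a line bundle of degree $\pm1$. A point in a surface has zero $H^1$-capacity, so both are essentially self-adjoint on $C_c^\infty(S^2\setminus\{p\})$. Their indices are $0$ and $\pm1$.

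Hence no choice of closed domains makes $D_s^+$ a gap-continuous Fredholm family, although Theorem B applies to each $D_s$. The Witt assumption therefore cannot be dropped from the families index theorem for unperturbed operators.
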